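\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\centerline{\Large \bf An Elementary Proof of the Kresch-Tamvakis Conjecture}

\bigskip

\centerline{\large Claude. Autonomous unpublished manuscript}

\bigskip

\begin{abstract}
\noindent
We give a short, self-contained proof of the following result, which was conjectured by Kresch and Tamvakis and first proved by Caughman and Terada.

\medskip

\noindent {\bf Theorem}: Let $D,i,j$ be integers with $D\geq 1$ and $0\leq i,j\leq D$. Then
\[
-1\leq {_4F_3} \left[ \begin{array}{c} -i, \; i+1, \; -j, \; j+1 \\ 1, \; D+2, \; -D \end{array} ; 1 \right]\leq 1 .
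\]

\noindent
We show that the series is a diagonal entry of an orthogonal matrix, which represents the substitution $z\mapsto -z$. The argument needs only partial fractions, finite differences, and the spectral theorem.
\end{abstract}

\section{Introduction}

While studying the arithmetic Grassmannian of lines, Kresch and Tamvakis \cite[Conjecture~2]{KT} were led to a conjectural bound on certain Racah polynomials. Our purpose is to derive this bound by elementary linear algebra.

We begin with notation. Write $(a)_k=a(a+1)\cdots(a+k-1)$. For integers $D\geq1$ and $0\leq i,j\leq D$, put
\begin{equation}\label{eq:F}
F(i,j)={_4F_3} \left[ \begin{array}{c} -i, \; i+1, \; -j, \; j+1 \\ 1, \; D+2, \; -D \end{array} ; 1 \right]
=\sum_{k=0}^{\min(i,j)}\frac{(-i)_k(i+1)_k(-j)_k(j+1)_k}{(k!)^2\,(D+2)_k(-D)_k}.
\end{equation}
In \cite{KT} this number is called $R_i(j,D+1)$, and the conjecture says that $|F(i,j)|\leq1$.

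Here is what was known. The cases $i\leq3$ and $i=D$ appear in \cite[Proposition~2]{KT}. Ismail and Simeonov \cite{IS} added the case $i=D-1$ for $D\geq6$, along with asymptotic evidence, and Mishev \cite{Mishev} found identities involving $F(i,j)$. The full conjecture was settled by Caughman and Terada \cite{CT}. Their proof uses Leonard pairs to obtain matrices with eigenvalues $(2i+1)F(i,j)$. It converts $F(i,j)$ into a Racah coefficient by four Whipple transformations, shows by the Biedenharn-Elliott identity that the matrices are nonnegative, and ends with the Perron-Frobenius theorem.

We use none of these tools, and no hypergeometric transformation or orthogonality relation. Our argument also gives the cases of equality.

\begin{theorem}\label{thm:main}
Let $D,i,j$ be integers with $D\geq1$ and $0\leq i,j\leq D$. Then $|F(i,j)|\leq1$, with equality if and only if $i=0$ or $j=0$.
\end{theorem}

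The idea is as follows. We write down some products of linear factors $f_m(z)$ such that $F(i,j)$ is the coefficient of $f_0(z)$ in $f_0(-z)$. We then consider a difference operator $H$ whose eigenfunctions are all even or odd. This operator acts on the $f_m$ by a tridiagonal matrix with positive entries next to the diagonal, so it is self-adjoint for an inner product that makes the $f_m$ orthogonal. It follows that $z\mapsto-z$ is an isometry, and the Cauchy-Schwarz inequality finishes the proof.

Several ingredients have earlier sources. Rosengren \cite[Section~2.3]{Rosengren} obtains $q$-Racah polynomials as transition coefficients between bases of products of linear factors, and observes that suitable difference operators act tridiagonally on such bases. Our $f_m$ are $q=1$ bases of this kind. Up to sign and a shift of the variable, $H$ is the difference operator of the Hahn polynomials with parameters $(j-i,j-i,2i)$ \cite[Section~9.5]{KLS}. Lemma~\ref{lem:coef}(i) is an instance of Gould-Hsu inversion \cite{GH}. We prove from scratch what we need about these objects.

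Section~2 introduces the $f_m$ and relates them to $F(i,j)$. Section~3 treats the operator $H$, and Section~4 contains the proof of Theorem~\ref{thm:main}. The appendix works out a small example.

Since $F(i,j)=F(j,i)$, we assume from now on that
\[
0\leq i\leq j\leq D .
\]

\section{Some products of linear factors}

In this section we recognize $F(i,j)$ as an expansion coefficient. Define
\[
S=\{-i,-i+1,\ldots,i\},\qquad\qquad I=\{m\in S \;:\; m\geq j-D\}.
\]
Thus $I$ is a set of consecutive integers containing $0$. Let $\mathbb R^S$ be the vector space of real functions on $S$. A polynomial is viewed as an element of $\mathbb R^S$ by restriction.

\begin{definition}\label{def:f}
For each integer $m$ with $j-D\leq m\leq i$, define the polynomial
\[
f_m(z)=\prod_{l=m+1}^{i}(l-z)\prod_{l=j+1}^{D+m}(l+z),
\]
where an empty product is $1$. Let $V$ be the subspace of $\mathbb R^S$ spanned by $\{f_m\}_{m\in I}$.
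\end{definition}

For $z\in S$ we have
\begin{equation}\label{eq:values}
f_m(z)=0\quad\text{if } z>m,\qquad\qquad
f_m(z)=\frac{(i-z)!\,(D+m+z)!}{(m-z)!\,(j+z)!}\quad\text{if } z\leq m.
\end{equation}
By this triangular pattern, $\{f_m\}_{m\in I}$ is a basis for $V$.

\begin{definition}\label{def:R}
For $f\in\mathbb R^S$, define $Rf\in\mathbb R^S$ and $\ell(f)\in\mathbb R$ by
\[
(Rf)(z)=f(-z),\qquad\qquad
\ell(f)=(D+1)\sum_{k=0}^{i}\frac{(-1)^k\,(j+k)!}{k!\,(i-k)!\,(D+1+k)!}\,f(k).
\]
\end{definition}

\begin{lemma}\label{lem:coef}
The functional $\ell$ satisfies
\begin{enumerate}
\item[\rm (i)] $\ell(f_m)=\delta_{m,0}$ for $m\in I$;
\item[\rm (ii)] $\ell(Rf_0)=F(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use (\ref{eq:values}). If $m<0$, every term of $\ell(f_m)$ is zero. If $m\geq0$, then
\[
\ell(f_m)=\frac{D+1}{m!}\sum_{k=0}^{m}(-1)^k\binom mk\frac{(D+m+k)!}{(D+1+k)!}.
\]
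For $m=0$ this equals $1$. For $m\geq1$ the last fraction is a polynomial in $k$ of degree $m-1$. Up to sign the sum is its $m$th finite difference, which is zero.

(ii) By (\ref{eq:values}),
\[
\ell(Rf_0)=\sum_{k=0}^{i}\frac{(-1)^k}{(k!)^2}\cdot\frac{(i+k)!}{(i-k)!}\cdot\frac{(j+k)!}{(j-k)!}\cdot\frac{(D+1)\,(D-k)!}{(D+1+k)!}.
\]
This agrees with (\ref{eq:F}) term by term, because
\[
(-n)_k(n+1)_k=(-1)^k\frac{(n+k)!}{(n-k)!}\quad(n=i,j),\qquad
(D+2)_k(-D)_k=\frac{(-1)^k(D+1+k)!}{(D+1)\,(D-k)!}.\qedhere
\]
\end{proof}

\section{A difference operator}

Our next task is to find an operator that commutes with $R$ and acts simply on the $f_m$.

\begin{definition}\label{def:H}
Put $b(z)=(i-z)(j+1+z)$, and for a polynomial $f$ define
\[
(Hf)(z)=b(z)\bigl(f(z+1)-f(z)\bigr)+b(-z)\bigl(f(z-1)-f(z)\bigr).
\]
Since $b(i)=0$, the values of $Hf$ on $S$ depend only on the values of $f$ on $S$. So the same formula defines a linear operator $H$ on $\mathbb R^S$.
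\end{definition}

\begin{lemma}\label{lem:parity}
Every eigenvector $v\in\mathbb R^S$ of $H$ satisfies $Rv=\pm v$.
\end{lemma}

\begin{proof}
Suppose $Hv=\theta v$. As $b(z)\neq0$ for $-i\leq z<i$, this equation determines $v(-i+1),\ldots,v(i)$ in turn from $v(-i)$. Hence the eigenspace has dimension one. By Definition~\ref{def:H} we have $HR=RH$, so $Rv$ is a multiple of $v$. The multiplier is $\pm1$ since $R^2$ is the identity.
\end{proof}

\begin{proposition}\label{prop:tri}
There are real numbers $\alpha_m,\beta_m,\gamma_m$ such that, in $\mathbb R^S$,
\begin{equation}\label{eq:tri}
Hf_m=\alpha_mf_{m+1}+\beta_mf_m+\gamma_mf_{m-1}\qquad(m\in I),
\end{equation}
where a term is omitted if it involves an $f_n$ with $n\notin I$. Moreover, $\alpha_m>0$ if $m+1\in I$, and $\gamma_m>0$ if $m-1\in I$.
\end{proposition}

\begin{proof}
Fix $m\in I$. Adding $m\geq-i$ and $m\geq j-D$ shows that $D+2m\geq0$, and the inequality is strict if $m>j-D$. We compute with rational functions of $z$. By Definition~\ref{def:f},
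\[
b(z)\,\frac{f_m(z+1)}{f_m(z)}=(m-z)(D+m+1+z),\qquad
b(-z)\,\frac{f_m(z-1)}{f_m(z)}=\frac{q(z)}{(m+1-z)(D+m+z)},
\]
where
\[
q(z)=(i+z)(i+1-z)(j+z)(j+1-z)=z^4-2z^3+\cdots.
\]
As $z\to\infty$, these two expressions are $-z^2-(D+1)z+O(1)$ and $-z^2+(D+1)z+O(1)$, while $b(z)+b(-z)=-2z^2+O(1)$. Therefore $Hf_m/f_m$ is bounded at infinity. Its partial fraction expansion gives, for some constant $c$,
\begin{equation}\label{eq:pf}
Hf_m=cf_m+\frac{q(m+1)}{D+2m+1}\cdot\frac{f_m}{m+1-z}+\frac{q(-D-m)}{D+2m+1}\cdot\frac{f_m}{D+m+z}.
\end{equation}
We examine the last two terms.

The number $q(m+1)=(i+m+1)(i-m)(j+m+1)(j-m)$ is zero if $m=i$, and positive if $m<i$. In the latter case $f_{m+1}/f_m=(D+m+1+z)/(m+1-z)$, so
\[
\frac{f_m}{m+1-z}=\frac{f_m+f_{m+1}}{D+2m+2}.
\]
The number $q(-D-m)=(D+m-i)(D+m+1+i)(D+m-j)(D+m+1+j)$ is zero if $m=j-D$, and positive if $m>j-D$. In the latter case $f_{m-1}/f_m=(m-z)/(D+m+z)$, so
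\[
\frac{f_m}{D+m+z}=\frac{f_m+f_{m-1}}{D+2m}.
\]
Substitute these into (\ref{eq:pf}) and restrict to $S$. The only polynomial $f_n$ with $n\notin I$ that can appear is $f_{-i-1}$, and it vanishes on $S$ by (\ref{eq:values}). This gives (\ref{eq:tri}) with the stated signs.
\end{proof}

\section{Proof of the main theorem}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tri}, we can define positive numbers $\{w_m\}_{m\in I}$ by
\[
w_0=1,\qquad\qquad \alpha_mw_{m+1}=\gamma_{m+1}w_m\qquad(m,m+1\in I).
\]
Give $V$ the inner product with $\langle f_m,f_n\rangle=w_m\delta_{m,n}$. By (\ref{eq:tri}), the operator $H$ maps $V$ into itself and is self-adjoint on $V$. So $V$ has an orthonormal basis of eigenvectors of $H$. By Lemma~\ref{lem:parity}, $R$ multiplies each of these basis vectors by $\pm1$. Hence $R$ maps $V$ into itself and preserves lengths.

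By Lemma~\ref{lem:coef}(i), we have $\ell(f)=\langle f,f_0\rangle$ for all $f\in V$. Now Lemma~\ref{lem:coef}(ii) and the Cauchy-Schwarz inequality give
\[
|F(i,j)|=|\langle Rf_0,f_0\rangle|\leq\|Rf_0\|\,\|f_0\|=1.
\]
If $i=0$, then $F(i,j)=1$ by (\ref{eq:F}). If $i\geq1$, then $f_0(1)=0\neq f_0(-1)$ by (\ref{eq:values}). So $Rf_0$ is not a multiple of $f_0$, and the inequality is strict.
\end{proof}

\begin{note}
The following observation motivated the proof but is not used in it. In \cite[Section~5]{CT} it is shown that $F(i,j)=\pm(D+1)\,W\bigl(\frac D2,\frac D2,\frac D2,\frac D2;i,j\bigr)$, where $W$ is a Racah coefficient. By the tetrahedral symmetry of these coefficients \cite{BL}, two of the entries $\frac D2$ can serve as the intermediate spins in place of $i,j$. Recoupling theory then exhibits $\pm F(i,j)$ as an entry of an orthogonal matrix. The argument above builds an orthogonal matrix with entry $F(i,j)$ directly from the series (\ref{eq:F}).
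\end{note}

\section{Appendix}

We illustrate the proof with $D=2$ and $i=j=1$, for which $F(1,1)=\frac12$. Here $S=I=\{-1,0,1\}$. Listing values at $z=-1,0,1$, we have
\[
f_{-1}=(2,0,0),\qquad f_0=(2,2,0),\qquad f_1=(2,6,12).
\]
Equation (\ref{eq:tri}) reads
\[
Hf_{-1}=2f_0-4f_{-1},\qquad Hf_0=\tfrac13f_1-3f_0+\tfrac83f_{-1},\qquad Hf_1=-f_1+5f_0,
\]
so $(w_{-1},w_0,w_1)=(\frac34,1,15)$. Finally,
\[
Rf_0=-\tfrac23f_{-1}+\tfrac12f_0+\tfrac16f_1,\qquad\qquad \|Rf_0\|^2=\tfrac13+\tfrac14+\tfrac5{12}=1.
\]

\end{document}
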